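\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
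\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Hermitian structures on compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the complex structures compatible with the metric of a compact Riemannian symmetric space, with no invariance assumption. Up to a finite cover, such a structure exists if and only if the dimension is even and every non-flat irreducible factor is Hermitian symmetric, a simple Lie group or an odd-dimensional sphere. Each structure is built from a tower of flag bundles by an explicit construction. On a compact simple Lie group it is necessarily left- or right-invariant, hence Bismut flat. We also determine which of the structures have Bismut parallel torsion, and show that their Bismut curvature is then parallel.
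\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex structure $J$ on a Riemannian manifold $(M,g)$ is called \emph{orthogonal} if $g$ is Hermitian with respect to $J$. To find all such structures for a given metric is one of the basic problems of Hermitian geometry (see e.g.\ \cite{Sal}), and symmetric spaces are its natural first case.

Symmetric metrics also underlie some of the best known non-K\"ahler manifolds: compact Lie groups with a Samelson structure \cite{Sam}, the standard Hopf manifolds and the Calabi-Eckmann manifolds. These are among the main examples in the work of Podest\`a and Zheng \cite{PZ}. They study compact homogeneous Hermitian manifolds whose Bismut connection has parallel torsion (BTP for short), and ask when its curvature is parallel too, in which case the manifold is called \emph{Bismut Ambrose-Singer} (BAS). We refer to \cite{WYZ} for the Bismut flat case and to \cite{BP}, \cite{La} for recent developments. In this line of work one assumes that $J$ is locally invariant under a transitive group, or one imposes a condition on the Bismut connection. Here we assume only that the Riemannian metric is symmetric.

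LeBrun \cite{LeB} proved that the round $S^6$ has no orthogonal complex structure. Building on \cite{BR}, Burstall, Mu\v{s}karov, Grantcharov and Rawnsley \cite{BMGR} extended this to all \emph{inner} symmetric spaces $G/K$ of compact type, i.e.\ those where $G$ and $K$ have the same rank. They showed that if such a space has an orthogonal complex structure, then it is Hermitian symmetric and the structure is invariant. The method shows that the manifold is K\"ahlerian, so it cannot apply to the examples above, which are all \emph{outer}. For outer spaces, Burstall, Gutt and Rawnsley \cite{BGR} solved the pointwise curvature condition imposed by integrability. Global classifications are known in low dimensions, notably for $S^3\times S^1$ (see \cite{Po}) and for flat six-tori (Khan, Yang and Zheng \cite{KYZ}). To our knowledge the problem was open even for ${\rm SU}(3)$, $S^3\times S^3$ or ${\rm E}_6/{\rm F}_4$.

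In this paper we solve it for every compact symmetric space. Passing to a finite cover, we may assume that
\begin{equation}\label{split}
M=\T\times M_0\times M_1\times\cdots\times M_k,
\end{equation}
where $\T$ is a flat torus, the other factors are simply-connected of compact type, $M_0$ is inner, and $M_1,\ldots,M_k$ are irreducible and outer. Our first result settles existence.

\begin{theorem}\label{exist}
The symmetric space \eqref{split} admits an orthogonal complex structure if and only if its dimension is even, $M_0$ is Hermitian symmetric, and each of $M_1,\ldots,M_k$ is a compact simple Lie group or an odd-dimensional sphere.
\end{theorem}

In the irreducible case homogeneity of $J$ is automatic.

\begin{theorem}\label{irred}
Every orthogonal complex structure on a compact simple Lie group with a bi-invariant metric is left-invariant or right-invariant. In particular it is a Samelson structure and its Bismut connection is flat. The only other simply-connected irreducible symmetric spaces of compact type with an orthogonal complex structure are the Hermitian symmetric ones.
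\end{theorem}

On products there are many more structures, and we need some notation to describe them. For an even-dimensional Euclidean space $\fv$ let $Z(\fv)$ be the set of its orthogonal complex structures. It is a projective manifold, embedded in a Grassmannian of $\fv^\C$ by $j\mapsto\fv^{0,1}_j$.

We call \emph{Hopf factor} a space $N$ of one of the two following kinds. It comes with a torus $A$ and a flag manifold $P$. Each $p\in P$ determines a free isometric action of $A$ on $N$, whose orbit space is the fiber over $p$ of a holomorphic bundle $\varpi:F\to P$. We write $[x]_p\in F$ for the orbit of $x$.
\begin{itemize}
\item[i)] $N=H$ is a simply-connected compact simple group, $A=S$ is a maximal torus, and $P=H/S$ has a fixed invariant complex structure. For $p=hS$, an element $a\in S$ acts by $x\mapsto xhah^{-1}$. Here $F=P\times P$, $[x]_p=(xp,p)$, and $\varpi$ is the second projection.
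\item[ii)] $N=S^{2n+1}$ with $n\geq2$, $A$ is a circle, and $P$ is a connected component of $Z(\R^{2n+2})$. The action is the Hopf action $x\mapsto e^{tp}x$. Here $F$ is the manifold of isotropic $n$-planes in $\C^{2n+2}$, $[x]_p=\ker(p+\sqrt{-1})\cap x^\perp$, and the fibers of $\varpi$ are copies of $\C{\rm P}^n$.
\end{itemize}

\begin{definition}\label{tower}
Suppose that $M_0$ is Hermitian symmetric, with an invariant complex structure, and that $M_1,\ldots,M_k$ are Hopf factors, with data $A_i,P_i,F_i$. Choose a subtorus $\T'\subseteq\T$ and a translation invariant orthogonal complex structure on $\E=\T/\T'$. Put $Y_0=\E\times M_0$ and let $\pi_0:M\to Y_0$ be the projection. For $i=1,\ldots,k$ choose a holomorphic map $f_i:Y_{i-1}\to P_i$ and put
$$Y_i=f_i^*F_i,\qquad \pi_i(x)=\big(\pi_{i-1}(x),[x_i]_{p_i}\big)\in Y_i,\qquad\text{where }p_i=f_i(\pi_{i-1}(x)).$$
The fibers of $\pi_k:M\to Y_k$ are flat tori, whose tangent spaces are identified with the Lie algebra $\fv$ of $\T'\times A_1\times\cdots\times A_k$. Finally choose a holomorphic map $f:Y_k\to Z(\fv)$. The associated \emph{tower structure} $J$ is equal to $f\circ\pi_k$ on $\fv$, and to the lift of the complex structure of $Y_k$ on $\fv^\perp$.
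\end{definition}

The idea of letting the complex structure of a fiber depend holomorphically on a base point goes back to Blanchard \cite{Bl}, and it gives the warped structures of \cite{BSV} and \cite{KYZ}. Our main result says that nothing else occurs.

\begin{theorem}\label{main}
Every tower structure is orthogonal and integrable. Conversely, let $J$ be an orthogonal complex structure on the symmetric space \eqref{split}. Then $M_0$ is Hermitian symmetric and $M_1,\ldots,M_k$ are Hopf factors. After renumbering these and applying an isometry, $J$ is a tower structure in which $\E$ is an abelian variety.
\end{theorem}

We can then answer the question of Podest\`a and Zheng for symmetric metrics, without assuming that $J$ is homogeneous.

\begin{theorem}\label{BTP}
For an orthogonal complex structure on \eqref{split}, written as a tower structure, the following are equivalent: {\rm(a)} it is {\rm BTP}; {\rm(b)} it is {\rm BAS}; {\rm(c)} the maps $f_1,\ldots,f_k,f$ are constant.
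\end{theorem}

In \S2 we encode $J$ in a holomorphic map $\Psi$ from $M$ to a projective manifold. In \S3 we construct a family of closed forms and use them to show that $\Psi$ is constant along a fibration by flat tori. Each outer factor then becomes a principal torus bundle over a projective manifold, and in \S4 we classify these bundles by intersection theory. In \S5 we show that the factors depend on each other in a triangular way and prove Theorems \ref{exist}, \ref{irred} and \ref{main}. In \S6 we prove Theorem \ref{BTP} and discuss examples.

\section{Preliminaries}

We write $M=G/K$, where $G$ is the product of $\T$ and a simply-connected compact group. Let $\theta$ be the involution and $\fg=\fk+\fp$ the Cartan decomposition, so that $\ft={\rm Lie}(\T)\subseteq\fp$. The metric comes from an $\Ad(G)$- and $\theta$-invariant inner product $\la\,,\ra$ on $\fg$, which we extend bilinearly to $\fg^\C$. The Levi-Civita connection $\nabla$ has curvature $R(x,y)=-\ad[x,y]$. Subscripts $\fk,\fp$ denote the two components of a vector or of a $\theta$-stable subspace.

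Let $J$ be an orthogonal almost complex structure. For vector fields $X,v,v'$ of type $(0,1)$, the expression $\la\nabla_Xv,v'\ra$ is skew in $v,v'$, and it is symmetric in $X,v$ exactly when $J$ is integrable. So integrability is equivalent to
\begin{equation}\label{int}
\la\nabla_Xv,v'\ra=0\qquad\text{for all }X,v,v'\text{ of type }(0,1).
\end{equation}
In this case each $T^{0,1}_xM$, moved to the origin, is an isotropic subspace $V\subset\fp^\C$ of half dimension with $[[V,V],V]\subseteq V$. We call such subspaces \emph{admissible}.

Let $\fb\subset\fg^\C$ be a $\theta$-stable Borel subalgebra. Put $\fh=\fb\cap\fg$ and $\fa=\fh\cap\fp$. A root $\alpha$ is \emph{complex} if $\theta\alpha\neq\alpha$, that is, if $\alpha|_\fa\neq0$. Otherwise it is \emph{compact} or \emph{noncompact} according as its root vector $E_\alpha$ lies in $\fk^\C$ or in $\fp^\C$. Let
$$\fq=\fl^\C+\fu\supseteq\fb,\qquad \fl=\fq\cap\fg,$$
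be the parabolic subalgebra, with nilradical $\fu$, whose Levi factor has the compact simple roots as its simple roots. We call such a $\fq$ \emph{adapted}. It is $\theta$-stable, $\fl=\fl_\fk\oplus\fa$, and $\fa$ is central in $\fl$.

The following description is essentially that of \cite{BR} and \cite{BGR}. We include a proof.

\begin{lemma}\label{point}
Every admissible subspace has the form $V=\fa_j^{0,1}\oplus\fu_\fp$ for a unique adapted $\fq$ and a unique $j\in Z(\fa)$. Every subspace of this form satisfies $[V,V]=\fu_\fk$.
\end{lemma}

\begin{proof}
Let $V$ be admissible. The subalgebra $\fr=V+[V,V]$ is isotropic. It is solvable, since a compact real form of a Levi factor would be conjugate into $\fg$, where $\la\,,\ra$ is definite.

Let $\fq'=\fl'^\C+\fu'$, with $\fl'=\fq'\cap\fg$, be minimal among the $\theta$-stable parabolic subalgebras containing $V$. As $V$ is its own orthogonal in $\fp^\C$, it contains $\fu'_\fp$. Hence $V=V'\oplus\fu'_\fp$, with $V'$ isotropic of half dimension in $\fl'^\C_\fp$. In the Levi subgroup, let $\Sigma$ be the Zariski closure of the connected solvable group with Lie algebra $V'+[V',V']$. Suppose that its unipotent radical $U$ is nontrivial. By the Borel-Tits theorem \cite{BT}, the normalizer of $U$ lies in a proper parabolic subgroup which is stable under all automorphisms preserving $U$. This contradicts the minimality of $\fq'$, so $\Sigma$ is a torus.

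The centralizer of $\Sigma$ in $\fl'^\C_\fp$ is therefore nondegenerate and contains $V'$. Its orthogonal complement lies in $V'$, hence is zero. So $V'$ and $\overline{V'}$ commute with $\fl'_\fp$. Thus $\fl'_\fp$ is abelian, and it is central in $\fl'$ by invariance of the inner product. Any Borel subalgebra $\fb\subseteq\fq'$ is then $\theta$-stable. The associated adapted $\fq$ has $\fa=\fl'_\fp$ and $\fu_\fp=\fu'_\fp$, which proves existence.

Now let $V=\fa_j^{0,1}\oplus\fu_\fp$. Clearly $[V,V]\subseteq\fu_\fk$, and $\fr=V+[V,V]$ is a subalgebra. A positive complex root $\alpha$ is imaginary on $\fa$, so it does not vanish on $\fa^{0,1}_j$. We have $E_\alpha-\theta E_\alpha\in V$ and
\begin{equation}\label{root}
[a,E_\alpha\mp\theta E_\alpha]=\alpha(a)(E_\alpha\pm\theta E_\alpha),\qquad a\in\fa^\C.
\end{equation}
Hence $\fr$ contains $\fu_\fp+[\fa,\fu_\fp]$. This is an $\fl$-module containing all the simple root vectors outside $\fl^\C$, so it generates $\fu$. It follows that $\fr=\fa_j^{0,1}\oplus\fu$. Therefore $[V,V]=\fu_\fk$. Moreover $\fu$ is the set of nilpotent elements of $\fr$, which gives uniqueness.
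\end{proof}

Fix an adapted $\fq$, with normalizers $L\subseteq G$ and $Q\subseteq G^\C$, and put $L_K=L\cap K$. We have a double fibration
$$M\ \xleftarrow{\ \rho\ }\ \widehat M=G/L_K\ \xrightarrow{\ \pi\ }\ F=G/L=G^\C/Q.$$
The map $\pi$ is a principal bundle for the torus $A=L/L_K$, whose Lie algebra is $\fa$. The $\fa$-component $\eta$ of the Maurer-Cartan form is a connection on it. For $a\in\fa$ we have $d\la a,\eta\ra=\pi^*\omega_a$, where $\omega_a$ is the invariant form with $\omega_a(x,y)=-\la a,[x,y]\ra$ at the origin $o\in F$. The tangent space $T_oF=\fl^\perp=\fm_\fk\oplus\fm_\fp$ has $(0,1)$-part $\fu$, and both summands are complex subspaces. We put $m=\dim_\C\fm_\fp$.

All these objects split according to the factors of $M$. In particular $\fa=\ft\oplus\fa_1\oplus\cdots\oplus\fa_k$ with $\fa_i\neq0$, while the inner factors do not contribute to $\fa$.

Consider a smooth section $s$ of $\rho$ and a smooth map $j:M\to Z(\fa)$. Let $\vartheta$ be the pull-back of the Maurer-Cartan form by a local lift of $s$ to $G$. We use $\vartheta_\fp$ to identify the tangent spaces of $M$ with $\fp$, so that $\nabla=d+\ad\vartheta_\fk$. Then $T^{0,1}M=\fa^{0,1}_j\oplus\fu_\fp$ defines an orthogonal almost complex structure $J_{s,j}$. The space $\fa$ becomes a trivial subbundle of $TM$. Its orthogonal complement
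$$D=TM_0\oplus D_1\oplus\cdots\oplus D_k,\qquad D_i\subset TM_i,$$
is a sum of complex subbundles. We put
$$\Phi=\pi\circ s:M\to F,\qquad\Psi=(\Phi,j):M\to F\times Z(\fa).$$

\begin{proposition}\label{twistor}
Every orthogonal complex structure on $M$ is of the form $J_{s,j}$ for some adapted $\fq$. The structure $J_{s,j}$ is integrable if and only if $d\Psi$ is complex linear.
\end{proposition}

\begin{proof}
The $\theta$-stable Borel subalgebras form the fixed locus of $\theta$ in the full flag manifold, whose components are $K$-orbits. So there are finitely many $K$-conjugacy classes of adapted subalgebras. For each class consider the map $(kL_K,j)\mapsto\Ad_k(\fa_j^{0,1}\oplus\fu_\fp)$. By Lemma \ref{point}, these maps are injective and their images partition the set of admissible subspaces.

The derivative of such a map along $(\xi,\dot j)$, with $\xi\in\fk$, is the $2$-form on $V$ given by
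\begin{equation}\label{der}
(v,v')\longmapsto\la\xi,[v,v']\ra+\la\dot v,v'\ra.
\end{equation}
The second term involves only the $\fa$-components and represents $\dot j$. The first vanishes when $v,v'\in\fa^\C$. So \eqref{der} is zero if and only if both terms are zero, and the first is zero if and only if $\xi\perp\fu_\fk$. For real $\xi$ this means $\xi\in\fl_\fk$. Thus our maps are embeddings with disjoint compact images. As $M$ is connected, the first claim follows.

For $X$ of type $(0,1)$, the left side of \eqref{int} is \eqref{der} with $\xi=\vartheta_\fk(X)$ and $\dot v=Xv$. Vanishing of the second term says that $dj$ is complex linear. Vanishing of the first says that $\vartheta_\fk(X)\in\fq$. Since $\vartheta_\fp(X)\in\fq$ always holds, this says that $d\Phi$ is complex linear.
\end{proof}

If $J=J_{s,j}$ is integrable, the slices of $M$ along an inner irreducible factor are complex submanifolds. By the theorem of \cite{BMGR} recalled in the Introduction, that factor is Hermitian symmetric and each slice carries one of its two invariant structures. By continuity, \emph{$J|_{TM_0}$ is a fixed invariant complex structure on the Hermitian symmetric space $M_0$.}

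\begin{example}\label{models}
For a group $N=H=(H\times H)/H$, an adapted $\fq$ is the sum of two copies of a Borel subalgebra. For $N=S^{2n+1}$, the stabilizer of an isotropic $n$-plane orthogonal to the base point is adapted. In both cases $F$ is the manifold described in the Introduction. Moreover $\widehat N=N\times P$, $\pi(x,p)=[x]_p$, and $A$ acts on $N\times\{p\}$ by the action attached to $p$.
\end{example}

\section{The fibration by flat tori}

The map $\Phi$ has rank at least $m$, because the $\fm_\fp$-component of $d\Phi$ is the identity on $D$. The main point of this section is that $\Psi$ cannot vary along $\fa_1\oplus\cdots\oplus\fa_k$. For $\beta\in\Lambda^*\fa^*$ we denote by $\beta(\eta)$ the corresponding form on $\widehat M$, and also its pull-back by $s$.

\begin{lemma}\label{gamma}
There is a closed, strongly positive $(m,m)$-form $\gamma$ on $F$ with the following properties, for every integrable $J_{s,j}$.
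\begin{itemize}
\item[a)] The form $\Phi^*\gamma\wedge\beta(\eta)$ is closed for every $\beta\in\Lambda^*\fa^*$.
\item[b)] The form $\Phi^*\gamma$ is positive on $D$ and divisible by the volume form of $M_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu$ be the pull-back of the volume form of $\fm_\fp$ under the complex linear projection $T_oF\to\fm_\fp$. Let $\gamma$ be the invariant form with $\gamma_o=\int_L\Ad_l^*\nu\,dl$. It is strongly positive, and up to a nonzero constant it is the integral of $\rho^*\vol_M$ along the fibers of $\pi$. Hence it is closed.

The form $\eta$ vanishes on the fibers of $\rho$, so $\rho^*\vol_M\wedge\la a,\eta\ra=0$ for $a\in\fa$. Differentiating and integrating along the fibers of $\pi$, we get $\gamma\wedge\omega_a=0$. This proves (a).

On the complex $m$-plane $d\Phi(D_x)$ the integrand defining $\gamma$ is nonnegative, and it is positive for $l=1$. On the inner factor we have $L\subseteq K$, so the averaging has no effect there. This proves (b).
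\end{proof}

\begin{proposition}\label{tori}
Let $J=J_{s,j}$ be integrable. There is a subtorus $\T'\subseteq\T$, with Lie algebra $\ft'$, such that for $\fv=\ft'\oplus\fa_1\oplus\cdots\oplus\fa_k$ and $\fe=\ft\cap\ft'^\perp$:
\begin{itemize}
\item[a)] $j$ preserves $\fv$, and $d\Psi$ vanishes on $\fv$;
\item[b)] $j|_\fe$ is constant and makes $\E=\T/\T'$ an abelian variety.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\kappa$ be a K\"ahler form with integral class on $F\times Z(\fa)$. Outer irreducible spaces are not Hermitian symmetric, so they have $b_2=0$. Hence $\Psi^*\kappa$ is cohomologous to $\sigma+\sigma_0$, where $\sigma\in\Lambda^2\ft^*\subseteq\Lambda^2\fa^*$ is rational and $\sigma_0$ is a closed form on $M_0$. The kernel of $\sigma$ in $\ft$ is the Lie algebra $\ft'$ of a subtorus $\T'$, and its kernel in $\fa$ is $\fv$. Note that $\sigma=\sigma(\eta)$ on $M$. By Lemma \ref{gamma} and Stokes' theorem,
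\begin{equation}\label{stokes}
\int_M\Psi^*(\kappa^l\wedge\gamma)\wedge\beta(\eta)=\int_M\Phi^*\gamma\wedge(\sigma^l\wedge\beta)(\eta)=c'\,\frac{\sigma^l\wedge\beta}{\mu}
\end{equation}
whenever $2l+\deg\beta=\dim\fa$. Here $\mu$ is a volume form on $\fa$ and $c'=\int_M\Phi^*\gamma\wedge\mu(\eta)$.

(a) By Remmert's theorem $Y=\Psi(M)$ is an irreducible projective variety. Write $\dim Y=m+\delta$ and $\dim_\R\fa=2(\delta+d)$. By Lemma \ref{gamma}(b), $\delta\geq0$ and $c=\int_Y\kappa^\delta\wedge\gamma>0$.

Over a connected, dense Zariski open subset of $Y$ the map $\Psi$ is a proper submersion, with $d$-dimensional fibers $X_y$. The section $s$ embeds $X_y$ isometrically in a fiber of $\pi$, which is a copy of the flat torus $A$. The image is complex for the constant structure $j=j(y)$. Its homology class $\Xi\in\Lambda^{2d}\fa$ is given by $\beta(\Xi)=\int_{X_y}\beta(\eta)$. This class is integral and continuous in $y$, hence independent of $y$. If $\omega_j$ is the fundamental form of $j$, then $\omega_j^d(\Xi)=d!\vol(X_y)$, so $\Xi\neq0$.

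Taking $l=\delta$ in \eqref{stokes} and integrating first along the fibers of $\Psi$, we find
\begin{equation}\label{class}
c\,\beta(\Xi)\,\mu=c'\,\sigma^\delta\wedge\beta\qquad\text{for all }\beta\in\Lambda^{2d}\fa^*.
\end{equation}
In particular $c'\neq0$ and $\sigma^\delta\neq0$. Since $\kappa^{\delta+1}\wedge\gamma$ vanishes on $Y$, the choice $l=\delta+1$ gives $\sigma^{\delta+1}=0$ (this is automatic if $d=0$). So $\sigma$ has rank $2\delta$ and $\dim\fv=2d$. If $d=0$ there is nothing more to prove.

Otherwise \eqref{class} says that $\Xi=\lambda\xi$, where $\lambda>0$ and $\xi$ is a unit generator of $\Lambda^{2d}\fv$. By Wirtinger's inequality,
$$\vol(X_y)=\lambda\,\frac{\omega_j^d(\xi)}{d!}\leq\lambda=\int_{X_y}\xi^\flat(\eta)\leq\vol(X_y).$$
Equality in the last step forces every tangent space of $X_y$ to be $\fv$. So (a) holds on a dense subset of $M$, and hence everywhere.

(b) Fix all the coordinates except the one in $\T$. By (a), $j|_\fe$ descends to an orthogonal almost complex structure on the flat torus $\E$. It is integrable, because the leaves of $\fe$ are complex submanifolds of $M$. The map $\Psi$ descends to a holomorphic map on $\E$ with $\int_\E\Psi^*\kappa^\delta=\int_\E\sigma^\delta\neq0$. Thus $\E$ is Moishezon, and $H^1(\E,\C)$ is spanned by closed $(1,0)$-forms and their conjugates \cite{DGMS}.

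A compact Hermitian manifold with flat Riemannian metric is balanced (see e.g.\ \cite{YZ}), so closed $(1,0)$-forms on $\E$ are also coclosed. Being harmonic, they are translation invariant. Hence $j|_\fe$ is constant along $\E$. Averaging $\Psi^*\kappa$ over $\E$, we see that the nondegenerate form $\sigma|_\fe$ is a positive $(1,1)$-form. So it is a polarization, and $j|_\fe$ is the orthogonal factor in its polar decomposition. In particular $j|_\fe$ does not depend on the other coordinates.
\end{proof}

\section{The outer irreducible factors}

Let $J$ be integrable. Fix $i\geq1$ and all the coordinates except $x_i$. In this section we write $N=M_i=G/K$, and $F,A,\fa,m,s,\Phi$ refer to this factor only.

By Proposition \ref{tori}, the compact submanifold $s(N)\subset\widehat N$ is tangent to the fibers of $\pi$, so it is $A$-invariant. Its quotient $Y=\Phi(N)\subset F$ is a compact submanifold with tangent spaces $d\Phi(D_i)$. Hence $Y$ is complex of dimension $m$, and $N\cong\pi^{-1}(Y)$ is a principal $A$-bundle over it. Since $N$ is simply-connected with $b_2=0$, the manifold $Y$ is simply-connected and
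\begin{equation}\label{H2}
\fa\longrightarrow H^2(Y,\R),\qquad a\longmapsto[\omega_a],\qquad\text{is an isomorphism.}
\end{equation}
The orbit $C=K\cdot o\subset F$ is a complex submanifold of codimension $m$. It is the diffeomorphic image of a fiber of $\rho$, and this fiber meets $\pi^{-1}(Y)=s(N)$ transversally at a single point. Therefore
\begin{equation}\label{one}
Y\cdot C=1.
\end{equation}

\begin{proposition}\label{factor}
The space $N$ is a Hopf factor and $\fq$ is as in Example \ref{models}. Possibly after applying the inversion of the group or a reflection of the sphere, $Y$ is a fiber of $\varpi:F\to P$.
\end{proposition}

We first exclude all the other symmetric spaces.

\begin{lemma}\label{nonc}
No simple root is noncompact.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ is a noncompact simple root, and let $\ell\subset F$ be the corresponding Schubert curve through $o$. It is stable under the Borel subgroup $B_K$ of $K^\C$ with Lie algebra $\fb\cap\fk^\C$. Let $C'$ be the image in $F$ of the projective manifold $\widetilde C=K^\C\times_{B_K}\ell$. It is irreducible and contains $C$. As $\ell$ is tangent to $\fm_\fp$ while $T_oC=\fm_\fk$, we have $\dim C'>\dim C$. Since $Y$ meets $C$, the intersection $Y\cap C'$ contains a curve $\Gamma$.

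Now $\widetilde C$ is a $\C{\rm P}^1$-bundle with a section mapping onto $C$. Each $\omega_a$ vanishes on $C$, because $\fa\perp\fk$. It has zero integral over $\ell$, because $\alpha(a)=0$. So its class vanishes on $\widetilde C$, and $\int_\Gamma\omega_a=0$. By \eqref{H2}, a K\"ahler form of $Y$ has zero integral over $\Gamma$, which is absurd.
\end{proof}

Thus $\theta$ permutes a set of simple root vectors, that is, it is a diagram automorphism. The simple roots of $\fl$ are the fixed vertices of the diagram. This leaves (see \cite[Ch.\ X]{He}) the two cases of Example \ref{models}, including ${\rm SU}(4)/{\rm Sp}(2)=S^5$, and the spaces in Table \ref{tab}. The real cohomology of each of the latter is an exterior algebra on generators of the indicated degrees (see e.g.\ \cite{GHV}).

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.15}
\begin{tabular}{|c|c|c|c|}
\hline
$N$ & $\dim\fa$ & $[\fl,\fl]$ & degrees\\ \hline\hline
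${\rm SU}(2n+1)/{\rm SO}(2n+1)$, $n\geq1$ & $n$ & $0$ & $5,9,\ldots,4n+1$\\ \hline
${\rm SU}(2n)/{\rm Sp}(n)$, $n\geq3$ & $n-1$ & $\mathfrak{su}(2)$ & $5,9,\ldots,4n-3$\\ \hline
${\rm E}_6/{\rm F}_4$ & $2$ & $\mathfrak{su}(3)$ & $9,17$\\ \hline
\end{tabular}
\vspace{0.1cm}
\caption{The remaining diagram automorphisms.}\label{tab}
\end{table}

\begin{lemma}\label{excl}
None of the spaces in Table \ref{tab} occurs.
\end{lemma}

\begin{proof}
We regard weights as real linear forms on $\fh$. Let $W_L\subset W$ be the Weyl groups of $L$ and $G$. The $L$-bundle $G|_Y\to Y$ has a characteristic homomorphism $\chi:\R[\fh]^{W_L}\to H^*(Y,\R)$. It kills the $W$-invariants of positive degree, and on $\R[\fa]$ it is the characteristic homomorphism of $N\to Y$. The fibration $N\to Y\to BA$ shows that $Y$ has a Sullivan model $\R[\fa]\otimes H^*(N,\R)$.

In the first case $H^4(Y,\R)=S^2\fa^*$. The invariant quadratic form on $\fh$ is the sum of the squares of a basis of $\fh^*$. So $\chi$ maps it to a nonzero sum of squares, a contradiction.

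In the other two cases let $2d-1<2d'-1$ be the two lowest degrees, so that $(d,d')=(3,5)$ or $(5,9)$. In even degrees less than $2d'$, the model gives $H^*(Y,\R)=\R[\fa]/(u)$, where $u$ is homogeneous of degree $d$, possibly zero. As $d$ is odd and $\dim\fa\geq2$, there is $0\neq a\in\fa$ with $u(a)=0$.

The ring $\R[\fh]^{W_L}$ is freely generated by a basis of linear forms on the center of $\fl$ and by the coefficients of the characteristic polynomial on $[\fl,\fl]$. Choose $z\in\fh^\C$ with $\phi(z)=\chi(\phi)(a)$ for each of these generators $\phi$. The same equality then holds for every $\phi$ of degree less than $d'$. It follows that:
\begin{itemize}
\item[i)] $z\neq0$, since its $\fa$-component is $a$;
\item[ii)] all the $W$-invariants of degrees $1,\ldots,d'-1$ vanish at $z$; in particular $\la z,z\ra=0$ and $z$ is not real;
\item[iii)] the central component of $z$ is real, and its component in $[\fl,\fl]^\C$ has a real characteristic polynomial of degree $2$ or $3$. So this polynomial has exactly one pair of non-real roots, and ${\rm Im}\,z$ is a nonzero multiple of a coroot.
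\end{itemize}

For ${\rm SU}(2n)$, the eigenvalues of $z$ are real numbers $t_1,\ldots,t_{2n-2}$ and a non-real pair $w,\bar w$. Their first four power sums vanish. Summing the polynomial $t^2(t-w)(t-\bar w)$ over all the eigenvalues gives $\sum t_l^2|t_l-w|^2=0$, so every $t_l$ is zero. Then $w+\bar w=w^2+\bar w^2=0$, which is impossible.

For ${\rm E}_6$, the basic invariants have degrees $2,5,6,8,9,12$. By (ii) they take the same values at $z$ and at $\zeta z$, where $\zeta$ is a primitive cube root of unity. So some element of $W$ maps $z$ to $\zeta z$. It acts on the plane spanned by ${\rm Re}\,z$ and ${\rm Im}\,z$ as a rotation of order three. By (iii), this plane is spanned by two coroots at an angle $2\pi/3$. In the corresponding $\mathfrak{sl}(3,\C)$, the isotropic vector $z$ has eigenvalues $c,c\zeta,c\zeta^2$ with $c\neq0$. The $27$-dimensional representation of ${\rm E}_6$ is minuscule, so it restricts to a sum of standard, dual and trivial representations of this subalgebra, not all trivial. The trace of $z^6$ in it is then a positive multiple of $c^6$, contradicting (ii).
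\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{factor}}]
It remains to determine $Y$ for the Hopf factors.

\emph{Case 1: $N=H$ is a group.} Here $F=P\times P$, $C$ is the diagonal and $\dim Y=\dim P$. The inversion of $H$ exchanges the two projections ${\rm pr}_1,{\rm pr}_2:Y\to P$, so we must show that one of them is constant. Suppose not. Then both induce nonzero maps on $H^2(\,\cdot\,,\R)$.

The invariant quadratic form gives a basis $\lambda_l$ of $H^2(P,\R)$ with
\begin{equation}\label{squares}
\textstyle\sum_l\lambda_l^2=0\quad\text{in }H^4(P,\R).
\end{equation}
Since $b_3(H)=1$, the kernel of $S^2H^2(Y,\R)\to H^4(Y,\R)$ has dimension at most one. So the nonzero tensors $\sum({\rm pr}_1^*\lambda_l)^2$ and $\sum({\rm pr}_2^*\lambda_l)^2$ are proportional. As they are sums of squares, ${\rm pr}_1^*$ and ${\rm pr}_2^*$ have the same image. By \eqref{H2} the two images span $H^2(Y,\R)$, so each map is onto. A K\"ahler class of $Y$ is then a pull-back under either projection, and both projections have positive degree.

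The diagonal is homologous to a sum of products of Schubert varieties, which includes $P\times\{{\rm pt}\}$ and $\{{\rm pt}\}\times P$. As $F$ is homogeneous, every term has nonnegative intersection with $Y$. Hence $Y\cdot C\geq\deg{\rm pr}_1+\deg{\rm pr}_2\geq2$, contradicting \eqref{one}.

\emph{Case 2: $N=S^{2n+1}$.} Here $\dim Y=n$. An isotropic $n$-plane $U\subset\C^{2n+2}$ lies in exactly two maximal isotropic subspaces $U_+$ and $U_-$, one in each family, and a reflection exchanges the families. We regard $U,U_\pm$ as vector bundles on $F$. The bundle $\widehat N\to F$ is the unit circle bundle of a real plane bundle with complexification $U_+/U\oplus U_-/U$. So by \eqref{H2} the class $e=c_1(U_-/U)=-c_1(U_+/U)$ spans $H^2(Y,\R)$. We label the families so that $e$ is ample on $Y$.

Put $a_l=\int_Yc_l(U^*)\,e^{n-l}$. The cycle $C$ consists of the planes orthogonal to the base point of $N$. It is the zero locus of a transverse section of $U^*$, so $a_n=1$ by \eqref{one}. The bundle $U_-^*$ is globally generated and $c(U_-^*)=c(U^*)(1-e)$. Therefore
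$$a_l-a_{l-1}=\int_Yc_l(U_-^*)\,e^{n-l}\geq0,\qquad 1\leq l\leq n.$$
Thus $1\leq a_0\leq a_1\leq\cdots\leq a_n=1$, and in particular $\int_Yc_1(U_-^*)\,e^{n-1}=0$. Hence $U_-$ is constant on $Y$, and $Y$ is the space of all hyperplanes of $U_-$.
\end{proof}

The study of a fibration by flats through its base, viewed inside a space of flats, is familiar from the work of Gluck and Warner \cite{GW} on great circle fibrations of $S^3$.

\section{The classification}

We need some facts on holomorphic maps between flag manifolds. The arguments are of a standard kind; compare \cite{Ku} and \cite{Ta}.

\begin{lemma}\label{maps}
Let $P=H/S$ and $P'=H'/S'$ be full flag manifolds of compact simple groups, and let $r$ be the rank of $H$.
\begin{itemize}
\item[a)] Every holomorphic map $\C{\rm P}^n\to P'$ with $n\geq2$ is constant.
\item[b)] Every nonconstant holomorphic map $P\to P'$ is finite.
\item[c)] If $r$ is even, every holomorphic map $P\to Z(\R^r)$ is constant.
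\end{itemize}
\end{lemma}

\begin{proof}
Let $\fs={\rm Lie}(S)$. Recall that $H^*(P,\R)=\R[\fs]/(I_1,\ldots,I_r)$, where the $I_l$ are the basic invariants in order of degree. Only $I_1$ is quadratic, and the degree of $I_r$ is the Coxeter number $h>r$.

Under a nonconstant map, the relation \eqref{squares} of $P'$ pulls back to a nontrivial sum of squares which vanishes in $H^4$. This is impossible on $\C{\rm P}^n$ for $n\geq2$. On $P$ the sum must be a positive multiple of $I_1$. So the pull-back is onto $H^2(P,\R)$ and no curve is contracted. This proves (a) and (b).

For (c), let $U$ be the pull-back of the tautological bundle, of rank $r/2$. The sequence $0\to U\to\mathcal O^r\to U^*\to0$ gives $c(U)c(U^*)=1$. Let $0\neq z\in\fs^\C$ be a common zero of $I_1,\ldots,I_{r-1}$. Evaluation at $tz$ is a ring homomorphism $H^*(P,\R)\to\C[t]/(t^h)$. It maps $c(U)$ to a polynomial $c(t)$ of degree at most $r/2$ with $c(t)c(-t)\equiv1$ modulo $t^h$. Since $r<h$, we get $c(t)=1$. So the linear form $c_1(U)$ vanishes at $z$. For the same reason it vanishes on the Weyl orbit of $z$, which spans $\fs^\C$. Hence $c_1(U)=0$ and the map is constant.
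\end{proof}

Let $J$ be an orthogonal complex structure on $M$, and let $\Phi_i:M\to F_i$ be the components of $\Phi$. For a given $i\geq1$, the two alternatives in Proposition \ref{factor} are closed and mutually exclusive conditions on the slice. So the same one holds for all the slices along $M_i$. After applying an isometry, we may thus assume that each holomorphic map
$$\psi_i=\varpi_i\circ\Phi_i:M\to P_i$$
is independent of $x_i$. Then $\Phi_i(x)=[x_i]_{\psi_i(x)}$.

\begin{lemma}\label{order}
The factors can be numbered so that $\psi_i$ is independent of $x_i,\ldots,x_k$ for every $i$.
\end{lemma}

\begin{proof}
By Proposition \ref{tori}, the restriction of $\psi_l$ to a slice along $M_i$ descends to a holomorphic map on a fiber of $\varpi_i$. This map is constant exactly when the pull-back of a K\"ahler class has degree zero, and this condition does not depend on the slice. Write $i\to l$ if the maps are nonconstant. We must show that the resulting directed graph has no cycle. We already know that it has no loop $i\to i$.

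Take a shortest cycle. By Lemma \ref{maps}(a), no arrow goes from a Hopf factor of kind (ii) to one of kind (i). So the factors in the cycle are all of the same kind. The maps attached to its arrows are therefore finite, by Lemma \ref{maps}(b) or because their source is a projective space.

Let $i\to l\to q$ be consecutive arrows of the cycle, possibly with $q=i$. By minimality and the absence of loops, $\psi_q$ is independent of $x_i$. Fix all the coordinates except $x_i$ and $x_l$. Then $\psi_q$ is a map $M_l\to P_q$, while $p=\psi_l$ is a nonconstant function of $x_i$. For every value of $p$, finiteness implies that the orbits of the action attached to $p$ are the connected components of the fibers of $\psi_q$. So these orbits do not depend on $x_i$.

However, the orbits determine $p$ up to finitely many choices: up to the Weyl group for a group, and up to sign for a sphere. As $M_i$ is connected, $p$ is constant, a contradiction.
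\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Consider first the data of Definition \ref{tower}. Let $D_i\subset TM_i$ be the orthogonal complement of the orbit attached to $p_i$. Give it the orthogonal complex structure lifted from the orbit space. We claim that:
\begin{itemize}
\item[$(*)$] regarded as a map on $\T\times M_0\times\cdots\times M_i$, $\pi_i$ is a surjective submersion with connected fibers; its differential has kernel $\ft'\oplus\fa_1\oplus\cdots\oplus\fa_i$ and is complex linear on $\fe\oplus TM_0\oplus D_1\oplus\cdots\oplus D_i$.
\end{itemize}
This follows by induction on $i$. Indeed, for fixed $p$ the map $x_i\mapsto[x_i]_p$ is the quotient map onto a fiber of $\varpi_i$, and for fixed $x_i$ the map $p\mapsto[x_i]_p$ is holomorphic.

By $(*)$ the tower structure is orthogonal and $d\pi_k$ is complex linear. By Example \ref{models} the structure is of the form $J_{s,j}$. Here $\Phi$ has components $x_0$ and $[x_i]_{p_i}$, while $j$ is constant on $\fe$ and equal to $f\circ\pi_k$ on $\fv$. So $\Psi$ is the composition of $\pi_k$ with a holomorphic map, and Proposition \ref{twistor} gives integrability.

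Conversely, let $J$ be an orthogonal complex structure. We saw in \S2 that $M_0$ is Hermitian symmetric and that $J$ is a fixed invariant structure on it. Proposition \ref{tori} provides $\T'$ and the abelian variety $\E$, hence $Y_0$ and $\pi_0$. By Proposition \ref{factor} the $M_i$ are Hopf factors. We normalize them as above and number them as in Lemma \ref{order}.

Suppose that we have found $f_1,\ldots,f_{i-1}$ with $\psi_l=f_l\circ\pi_{l-1}$ for $l<i$. Then $J$ agrees with the structure in $(*)$ on $\fe\oplus TM_0\oplus D_1\oplus\cdots\oplus D_{i-1}$. The map $\psi_i$ is holomorphic and independent of $x_i,\ldots,x_k$, and its differential kills $\fv$. So by $(*)$ it equals $f_i\circ\pi_{i-1}$ for a holomorphic map $f_i:Y_{i-1}\to P_i$. After $k$ steps, the same argument gives $j|_\fv=f\circ\pi_k$ with $f:Y_k\to Z(\fv)$ holomorphic. Thus $J$ is a tower structure.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{exist}}]
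Necessity is part of Theorem \ref{main}. For sufficiency take $\T'=\T$. Then $\dim\fv$ has the same parity as $\dim M$, and we may take all the maps in Definition \ref{tower} to be constant.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{irred}}]
We may assume that the group $H$ is simply-connected. The proof of Theorem \ref{main} shows that $J$, or its image under the inversion, is a tower structure with $k=1$ and $Y_0$ a point. So $f_1$ is constant and $Y_1=H/S$. By Lemma \ref{maps}(c), $f$ is constant as well, and the structure is left-invariant. The flat connection for which left-invariant fields are parallel is then Hermitian with skew-symmetric torsion, so it is the Bismut connection. The last assertion follows from Theorem \ref{exist}.
\end{proof}

\section{The {\rm BTP} condition and some examples}

The Bismut connection is $\nabla^b=\nabla+\tau$, where $\la\tau_XY,Z\ra=\frac12d\omega(JX,JY,JZ)$ and $\omega=g(J\cdot,\cdot)$. When $\nabla^b\tau=0$, the two curvature tensors are related by (see e.g.\ \cite[\S2]{MS})
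\begin{equation}\label{curv}
R(X,Y)=R^b(X,Y)+[\tau_X,\tau_Y]-2\tau_{\tau_XY}.
\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{BTP}}]
Suppose that $f_1,\ldots,f_k$ are constant. Let $\nabla^0=\nabla+\tau^0$ be the product of the Levi-Civita connection of $\T\times M_0$, the flat connections of the groups for which left-invariant fields are parallel, and the canonical connections with skew-symmetric torsion of the Sasakian spheres. It has parallel skew-symmetric torsion and parallel curvature. It preserves $J|_{\fv^\perp}$ and the vector fields in $\fv$. So it is the Bismut connection for every constant $f$. This proves that (c) implies (b), and (b) implies (a) by definition.

Now assume (a). By \eqref{curv} and $\nabla R=0$, we have $\nabla^b_XR^b=\nabla^b_XR=\tau_X\cdot R$. Hence
\begin{equation}\label{kahler}
(\tau_X\cdot R)(y,z)\ \text{ commutes with }J\text{ for all }X,y,z.
\end{equation}

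\emph{Step 1: the maps $f_i$ are constant.} Let $\fg_i=\fk_i+\fp_i$ correspond to $M_i$, with $i\geq1$, and take $y\in\fp_i$ and $z\perp\fp_i$. Then $R(z,y)=0$ and
$$(\tau_X\cdot R)(z,y)=\ad\big([\tau_Xz,y]+[z,\tau_Xy]\big).$$
The first bracket lies in $\fk_i$ and the second is orthogonal to $\fk_i$. By Lemma \ref{point}, an element of $\fk$ commuting with $J$ is orthogonal to $\fm_\fk$. As $y$ is arbitrary, the $\fp_i$-component of $\tau_Xz$ commutes with $\fm_\fk\cap\fk_i$. This subspace is the orthogonal complement of a proper subalgebra of the simple algebra $\fk_i$, so it generates $\fk_i$. Hence that component is zero.

Since $\tau$ is a $3$-form, it follows that $\tau_X$ vanishes on $\fp_i$ for every $X\perp\fp_i$. For such a real $X$, and for $v\in\fu\cap\fp_i^\C$ and $v'\in T^{0,1}M$, we get
$$\la\vartheta_\fk(X),[v,v']\ra=\la\nabla_Xv,v'\ra=\la\nabla^b_Xv,v'\ra=0.$$
These brackets span $\fu\cap\fk_i^\C$, so $d\Phi_i(X)=0$. As $\psi_i$ is also independent of $x_i$, it is constant.

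\emph{Step 2: the map $f$ is constant.} Put $\tau'=\tau-\tau^0$. Compare $d\omega$ at a point with the corresponding form for the structure in which $f$ is frozen at its value there. This shows that $\tau'\in\fv^\perp\otimes\Lambda^2\fv$, and that for $X\in\fv^\perp$ the endomorphism $\tau'_X\in\so(\fv)$ is a fixed nonzero multiple of the derivative of $f\circ\pi_k$ along $JX$. In particular $\tau'_X$ anticommutes with $J$. Since $\tau^0_X\cdot R=0$, condition \eqref{kahler} holds for $\tau'_X$.

Let $\alpha$ be a positive complex root and $y=E_\alpha-\theta E_\alpha$. By \eqref{root},
$$\la R(a',\bar y)y,a\ra=-\alpha(a)\alpha(a')\la y,\bar y\ra,\qquad a,a'\in\fv^\C.$$
So \eqref{kahler} gives
$$\alpha(\tau'_Xa)\,\alpha(a')+\alpha(a)\,\alpha(\tau'_Xa')=0$$
for $a$ of type $(0,1)$ and all $a'$. The left side is a real bilinear form, so it vanishes identically. Hence $\alpha\circ\tau'_X=0$ for every complex root, which means that $\tau'_X\in\so(\ft')$.

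Finally let $a,a'\in\ft'$ and $X=\tau_aa'=\tau'_aa'\in\fv^\perp$. As $J$ is $\T'$-invariant, $\nabla_aJ=0$, so $\tau_a$ commutes with $J$. The same holds for $\tau_{a'}$. Since $R(a,a')=0$, formula \eqref{curv} shows that $\tau_X$ commutes with $J$. Its component in $\so(\fv)$ is $\tau'_X$, which anticommutes with $J$. So $\tau'_X=0$ and $|X|^2=\la\tau'_Xa,a'\ra=0$. Therefore $\tau'=0$ and $f$ is constant.
\end{proof}

\begin{example}[Hopf manifolds]
For $M=S^1\times S^{2n+1}$ with $n\geq1$, the manifold $Y_0$ is a point and $Z(\fv)$ consists of two points. So every orthogonal complex structure is a standard Hopf structure, and it is BAS.
\end{example}

\begin{example}[Products of two spheres]
Let $M=S^{2p+1}\times S^{2q+1}$ with $p,q\geq1$ and arbitrary radii. Again $Z(\fv)$ consists of two points. Up to this choice, to isometries and to the order of the factors, the orthogonal complex structures correspond to holomorphic maps
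$$f_2:\C{\rm P}^p\longrightarrow{\rm SO}(2q+2)/{\rm U}(q+1).$$
The constant maps give the Calabi-Eckmann structures, and no other map gives a BTP structure. On $S^3\times S^3$ every rational function of one variable defines an orthogonal complex structure.
\end{example}

Our results apply to every compact manifold finitely covered by a symmetric space. They do not cover all compact locally symmetric spaces. In \S3 we used that $\Psi$ is defined on a compact manifold, and in Lemma \ref{point} that the invariant form on $\fg$ is definite. This leaves the following

\begin{question}
Which compact locally symmetric spaces with factors of both compact and noncompact type admit an orthogonal complex structure?
\end{question}

\end{document}
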